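\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbf P}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\bu}{\mathbf u}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title[Floer theory in divisor complements]{Monotone Lagrangian Floer theory in divisor complements without Kuranishi structures}
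\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daemi and Fukaya constructed Floer homology for Lagrangians which are monotone only in the complement of a smooth symplectic divisor. We give a shorter proof of their theorem under the same hypotheses. The Cauchy--Riemann equation is perturbed by an explicit multivalued term, supported on discs that each map selects in its own domain. This makes the relevant bubble trees regular, and a dimension count in the ordinary stable map compactification then keeps the strips away from the divisor. No gluing along the divisor is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Floer homology of two Lagrangian submanifolds is built from holomorphic strips, and its definition requires some control of bubbling. Floer \cite{Fl1} excluded bubbles by a topological hypothesis, and Oh \cite{Oh1} showed how to handle them in the monotone case. Gauge theory produces Lagrangians that become monotone only after a divisor is removed from the ambient manifold \cite{MW}.

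Daemi and Fukaya \cite{DF1,DF2,DF3} constructed Floer homology in this setting, with no assumption on the normal bundle of the divisor. They introduce a refinement of the stable map compactification, construct Kuranishi structures on it by a gluing analysis along the divisor, and then build a compatible system of multisections. The present paper replaces these three steps by one explicit perturbation of the Cauchy--Riemann equation.

\subsection{Statement of Results}

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$, and let $\D\subset X$ be a \emph{smooth divisor}, that is, a closed symplectic submanifold of codimension two.

\begin{definition}
A closed Lagrangian $L\subset X\setminus\D$ is \emph{monotone in $X\setminus\D$} if, for some $c>0$, area and Maslov index are related by $\omega=c\mu$ on $\pi_2(X\setminus\D,L)$. Its \emph{minimal Maslov number} is the infimum of $\mu$ over the classes in this group that have positive area.
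\end{definition}

Hamiltonian isotopies are always generated by functions with compact support in $X\setminus\D$, and they carry orientations and spin structures along. We write $\Lambda$ for the Novikov field of series $\sum a_iT^{E_i}$ with $a_i\in\Q$, $E_i\in\R$ and $E_i\to+\infty$. The following is Theorem 1 of \cite{DF1}.

\begin{introthm}\label{main}
Let $L_0,L_1$ be closed, oriented, spin Lagrangians which are monotone in $X\setminus\D$. Assume that
\begin{enumerate}
\item[(a)] both minimal Maslov numbers exceed $2$, or
\item[(b)] $L_0$ and $L_1$ are Hamiltonian isotopic.
\end{enumerate}
Then counting perturbed holomorphic strips in $X\setminus\D$ defines a $\Lambda$-vector space $HF(L_1,L_0;X\setminus\D)$ with the following properties.
\begin{enumerate}
\item Up to isomorphism, it depends only on the Hamiltonian isotopy classes of $L_0$ and $L_1$.
\item If $L_0$ and $L_1$ are transversal, its dimension is at most $\#(L_0\cap L_1)$.
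\item If $L_0=L_1=L$, there is a spectral sequence converging to it whose $E^2$ page is the singular homology of $L$.
\end{enumerate}
\end{introthm}

The coefficients in (3) are described in Subsection \ref{sec:spectral}. We construct the group afresh and prove all of these properties for it. We do not compare it with the group defined by Kuranishi structures in \cite{DF3}.

No result of \cite{DF1,DF2,DF3} is used. Besides linear elliptic theory, the maximal inequality and the Sard--Smale theorem, we rely on three classical parts of Floer theory. These are Gromov--Floer compactness, the gluing and orientation of regular strips and Maslov index two discs, and the description of thin strips by Floer and Oh. Each is recalled where it is applied.

Section \ref{sec:idea} outlines the argument and its relation to earlier work. Section \ref{sec:pert} defines the perturbation, Section \ref{sec:ct} proves compactness and transversality, and Section \ref{sec:floer} deduces Theorem \ref{main}.

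\section{Main idea of the construction}\label{sec:idea}

Choose an almost complex structure preserving $T\D$. Strips in $X\setminus\D$ can converge to a stable map which meets $\D$, because spheres inside $\D$ may have negative intersection number with it. Monotonicity gives no control over the individual components of such a limit. However, a component not contained in $\D$ can meet $\D$ only at its nodes. Once the resulting tangency conditions are imposed, every limit containing a sphere has expected codimension at least two. The difficulty is therefore transversality, which fails for multiply covered spheres.

Fix a function $f:X\to\C$. A \emph{mark} of a map $u$ is an affine map $\phi$ from the unit disc into the domain of $u$ such that the best affine approximation of $f\circ u\circ\phi$ is the identity. Marks follow $u$ under reparametrization. They are defined by integrals, so bubbles at smaller scales do not disturb them. Each mark has a weight, which falls to zero before the mark can disappear. Finitely many functions $f$ suffice to put a mark of positive weight on every nonconstant holomorphic curve that concerns us.

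We place an inhomogeneous term on the image of each mark. To treat the sheets of a multiple cover differently, we order the marks, let the term at a mark depend on the total weight of its predecessors, and average over all orderings. A uniformly random ordering of a finite set induces independent, uniformly random orderings of disjoint subsets. For this reason the counts multiply when a strip breaks.

The pieces of a broken strip must also solve equations that do not involve each other, and the same is true of a strip and its disc bubbles. We therefore count predecessors only within hyperbolic distance about $R$, and sum over $R$ with rapidly decreasing coefficients. For each fixed $R$, different pieces decouple in the limit. On each fixed piece, a large $R$ distinguishes all marks of positive weight.

Several ingredients have well-known sources. Multivalued perturbations are due to Fukaya--Ono \cite{FO} and Liu--Tian \cite{LT}. Inhomogeneous terms, and their removal by passing to graphs, come from Gromov \cite{Gr} and Ruan--Tian \cite{RT}. Siebert \cite[Section 5.3]{Si} fixed parametrizations by integral conditions, and the proof of Lemma \ref{detect} uses Brody's rescaling \cite{Br}.

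The closest method is that of Cieliebak and Mohnke \cite{CM}, adapted to Floer theory by Charest and Woodward \cite{CW}. They order the intersections of a curve with a Donaldson hypersurface, divide by a factorial, and prove transversality with tangency conditions. Our marks take the place of those intersection points, so we need neither an auxiliary hypersurface, nor rationality of $\omega$, nor an induction over the strata of Deligne--Mumford spaces. The marks with their weights, and the use of weighted ranks in \eqref{height}, are the parts of the argument that we believe to be new.

The dimension count is of the kind used in relative Gromov--Witten theory \cite{IP,Te} and in \cite[Section 2.2]{DF3}. Manolescu and Woodward \cite{MW} excluded bubbling into a divisor by an index argument in their special situation. Farajzadeh-Tehrani \cite{Te} obtained transversality for simple logarithmic curves by inhomogeneous terms, which suffices for certain semipositive pairs.

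\section{Perturbation of the Cauchy--Riemann Equation}\label{sec:pert}

Until Subsection \ref{sec:end}, all Lagrangians are connected, closed, oriented, spin and monotone in $X\setminus\D$. We fix a Riemannian metric on $X$.

\subsection{Domains and Almost Complex Structures}

Let $\Delta$ be the unit disc and $\HH$ the upper half plane, with hyperbolic distance $\dist$. A \emph{sphere} has domain $\Sigma=\C$, and a \emph{disc} or a \emph{strip} has domain $\Sigma=\HH$. All maps extend continuously to the closure of $\Sigma$ in $\PP^1$. The usual strip coordinates are given by $z=e^{\pi(s+it)}$. Thus a strip from $p$ to $q$ sends $\R_{>0}$ to $L_0$, $\R_{<0}$ to $L_1$, $0$ to $p$, and $\infty$ to $q$.

Let $G$ be the group of affine maps $\phi(w)=z_\phi+a_\phi w$ of $\C$, and let $G_\R$ be the subgroup preserving $\HH$. Put $r_\phi=|a_\phi|$ and $B_\phi=\phi(\Delta)$. If $B_\phi\subset\Sigma$, put $\theta_\phi=r_\phi/\Im z_\phi$ for $\Sigma=\HH$ and $\theta_\phi=0$ for $\Sigma=\C$.

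Let $\mathcal J$ be the space of $\omega$-compatible almost complex structures preserving $T\D$. It is nonempty and contractible. Let $\mathcal V$ be the space of smooth vector fields on $X$ that are tangent to $\D$ along $\D$.

\begin{lemma}\label{positive}
Let $u$ be a map from a connected Riemann surface which solves $(du-Y(u))^{0,1}=0$. Here $Y$ is a smooth $\mathcal V$-valued one-form, and $J\in\mathcal J$ may depend on the point of the surface. If $u$ is not contained in $\D$, its intersections with $\D$ are isolated. Each has a multiplicity $k\geq1$, and the normal component of $u$ vanishes there to order $k$.
\end{lemma}

\begin{proof}
Take coordinates $(x,y)\in\R^{2n-2}\times\R^2$ with $\D=\{y=0\}$. The $y$-component of $Y$ and the block of $J$ mapping $x$-directions to $y$-directions vanish at $y=0$. In a local coordinate $s+it$, the $y$-component of the equation therefore reads $\partial_sy+J'\partial_ty+Ay=0$. Here $A$ is smooth and $J'$ is the normal complex structure. By the similarity principle \cite[Theorem 2.2]{FHS}, $y$ is a holomorphic function multiplied by a continuous, invertible, orientation preserving matrix.
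\end{proof}

\subsection{Marks}

Choose a smooth radial function $b\geq0$ with compact support in $\Delta$ and integral $1$. Put $\kappa(w)=b(w)(1,c_0\bar w)\in\C^2$, where $c_0\int b|w|^2=1$. Then the integral of $\kappa(w)(z+aw)$ over $\Delta$ is $(z,a)$. For $f\in C^\infty(X,\C)$, $u:\Sigma\to X$ and $B_\phi\subset\Sigma$, define
\[
\Psi_{f,u}(\phi)=\int_\Delta\kappa(w)\,f(u(\phi(w)))\,d^2w .
\]
For $g$ in a fixed neighborhood of the identity in $G$, a change of variables gives
\begin{equation}\label{change}
\Psi_{f,u}(\phi g)=\int_\Delta r_g^{-2}\,\kappa(g^{-1}w)\,f(u(\phi(w)))\,d^2w .
\end{equation}
This expression is smooth in $(g,u)$, with the $C^0$ topology on $u$. Its $g$-derivatives are bounded in terms of $\sup|f|$ alone. It converges, with all its $g$-derivatives, whenever $u\circ\phi$ converges almost everywhere on $\Delta$.

Let $\delta(\phi)$ be the real Jacobian determinant of \eqref{change} at the identity, in the coordinates $(z_g,a_g)$. If $f\circ u\circ\phi$ is the identity of $\Delta$, then $\Psi_{f,u}(\phi)=(0,1)$ and $\delta(\phi)=1$. Fix a smooth function $\vartheta:\R\to[0,1]$ whose zero set is $(-\infty,0]$.

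\begin{definition}
An \emph{$f$-mark} of $u$ is an element $\phi\in G$ with $B_\phi\subset\Sigma$ and
\[
\Psi_{f,u}(\phi)=(0,1),\qquad \delta(\phi)\geq\tfrac12,\qquad \theta_\phi\leq\tfrac14 .
\]
Its \emph{patch} is $B_\phi$, and its \emph{weight} is $\chi=\vartheta(\delta(\phi)-\frac12)\,\vartheta(\frac14-\theta_\phi)$. It is \emph{active} if $\chi>0$. Given a finite set $\A\subset C^\infty(X,\C)$, a \emph{mark} is a pair $m=(f_m,\phi_m)$, where $f_m\in\A$ and $\phi_m$ is an $f_m$-mark.
\end{definition}

Marks and weights are equivariant under reparametrization by $G$ for spheres, and by $G_\R$ for discs and strips.

\begin{lemma}\label{marks}
Fix $f$.
\begin{enumerate}
\item There is a neighborhood $U_f$ of the identity in $G$ such that $\phi^{-1}\phi'\notin U_f$ for any two distinct $f$-marks $\phi,\phi'$ of any map.
\item A map $u$ has finitely many $f$-marks. For $u'$ in a $C^0$-neighborhood of $u$, they continue to solutions of $\Psi_{f,u'}=(0,1)$ which depend smoothly on $u'$ and include all $f$-marks of $u'$. Their weights are smooth in $u'$, and vanish for the continuations that are not marks.
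\item There is a constant $C_f$ such that, for every smooth $u$,
\[
\#\{f\text{-marks}\}\leq C_f\|du\|_{L^2}^2,\qquad
\Big\|\sum_{\phi}r_\phi^{-1}\mathbf 1_{B_\phi}\Big\|_{L^2}\leq C_f\|du\|_{L^2},
\]
where the sum runs over the $f$-marks of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a mark, the derivative of \eqref{change} has bounded entries and determinant at least $\frac12$, so its inverse is bounded. The second derivatives are bounded too. Hence \eqref{change} is injective on a neighborhood of the identity that depends only on $f$.

(2) Suppose that $\phi_j$ leaves every compact subset of $G$. A subsequence converges to a constant in $\PP^1$ away from at most one point. Then $u\circ\phi_j$ converges almost everywhere to a constant, so the second coordinate of $\Psi_{f,u}(\phi_j)$ tends to zero. It follows that the marks of all maps $C^0$-close to $u$ lie in one compact subset of $G$. The conditions defining a mark are closed, so (1) and the implicit function theorem give the claim.

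(3) Extend $|du|$ by zero to $\C$, and let $M(z)$ be the supremum of its averages over the discs containing $z$. The maximal inequality says that $\|M\|_{L^2}\leq C\|du\|_{L^2}$. The second coordinate of $\kappa$ has integral zero. For a mark $\phi$ and $z\in B_\phi$, the Poincar\'e inequality therefore gives
\[
1\leq C\int_\Delta|d(u\circ\phi)|=\frac{C}{r_\phi}\int_{B_\phi}|du|\leq C'r_\phi M(z).
\]
The elements $\phi$ with $z\in B_\phi$ and $r\leq r_\phi\leq2r$ lie in a left translate of a fixed compact subset of $G$. By (1), only a bounded number of them are marks. Summing over dyadic values of $r$, we get
\[
\sum_{\phi}r_\phi^{-k}\mathbf 1_{B_\phi}\leq CM^k\qquad(k=1,2).
\]
Integrating the case $k=2$ gives the first estimate, and the case $k=1$ gives the second.
\end{proof}

The next lemma needs no bound on the area.

\begin{lemma}\label{detect}
Consider any one of the following classes of nonconstant holomorphic maps of finite energy:
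\begin{enumerate}
\item spheres, for $J$ in a compact subset of $\mathcal J$;
\item discs with boundary on $L$, for $J$ in such a subset;
\item strips, for a transversal pair $(L_0,L_1)$ and a path $J_t$ in $\mathcal J$.
\end{enumerate}
There is a finite set $\A$ for which every map in the class has an active mark.
\end{lemma}

\begin{proof}
We claim that any sequence $u_j$ in the class has a subsequence and affine maps $\psi_j$, with $\theta_{\psi_j}\leq\frac18$, such that $u_j\circ\psi_j$ converges on $\overline\Delta$ to an embedding $\gamma$.

For spheres and discs, rescale around a point where $|du_j|$ is maximal so that the maximum becomes $1$. By elliptic estimates, a subsequence converges in $C^\infty_{\rm loc}$ on a plane or a closed half plane. The limit is holomorphic and nonconstant, so it embeds some small interior disc.

For strips, consider the maximum of $|z||du_j(z)|$, and dilate so that it is attained on $|z|=1$. This maximum is bounded away from zero. Otherwise all segments $u_j(s,\cdot)$ would be short, and $u_j$ would lie near one point of $L_0\cap L_1$. There $\omega$ has a primitive vanishing on both Lagrangians, so $u_j$ would have zero area. If the maxima are bounded, a subsequence converges to a nonconstant map without rescaling. If they are unbounded, rescale as before. This proves the claim.

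Let $f_1,f_2,\dots$ be $C^0$-dense in $C^\infty(X,\C)$. If the lemma fails, choose $u_j$ with no active $f_i$-mark for $i\leq j$, and apply the claim. Choose $f$ with $f\circ\gamma=\mathrm{id}$. The identity is then a solution of $\Psi_{f,\gamma}=(0,1)$ with $\delta=1$. By \eqref{change}, this solution persists when $f$ is replaced by a nearby $f_i$ and $\gamma$ by $u_j\circ\psi_j$ with $j$ large. Thus $u_j$ has an active $f_i$-mark, a contradiction.
\end{proof}

\subsection{The Perturbed Equation}

A \emph{perturbation} $\nu$ is a collection of smooth maps
\[
\nu_{f,R}:\R\times\C\to\mathcal V,\qquad f\in\A,\quad R=1,2,\dots,
\]
with $\nu_{f,R}(h,w)=0$ for $|w|\geq1$. Choose countably many perturbations $e_i$, each with a single nonzero component, which has compact support and is indexed by $(f_i,R_i)$. We require them to be $C^\infty$-dense among the perturbations having one given component and support in a given bounded range of $h$. Let $\mathcal P$ be the weighted $\ell^1$ space of sums $\sum c_ie_i$ with
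\begin{equation}\label{norm}
\sum_i|c_i|\,e^{R_i^2}\,(1+\|e_i\|_{C^i})<\infty .
\end{equation}
It is a separable Banach space. For $\nu\in\mathcal P$, the sum $\sum_Re^{R^2}\|\nu_{f,R}\|_{C^k}$ is finite for every $k$.

\begin{definition}
A \emph{configuration} $\bu$ consists of a \emph{main component} $u_0$, which is a strip or a disc, and finitely many nonconstant spheres $u_v$, arranged in a tree rooted at $u_0$. Each sphere $u_v$ is attached at a point $z_v$ in the domain $\HH$ or $\C$ of its parent, and the parent takes the value $u_v(\infty)$ there. The points $z_v$ are called \emph{junctions}. Several spheres may share a junction. The \emph{special points} of a component are the junctions on it, together with $\infty$ if it is a sphere.

The \emph{location} $\zeta_v\in\HH$ of a sphere is the junction on $u_0$ from which it descends. The location $\zeta_m$ of a mark is $z_{\phi_m}$ if the mark is on $u_0$, and $\zeta_v$ if it is on $u_v$. An \emph{ordering} of $\bu$ is a total order on the set of marks of all its components.
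\end{definition}

Fix a smooth function $\rho:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Given an ordering, define the \emph{heights} of a mark $m$ by
\begin{equation}\label{height}
h_{m,R}=\sum_{m'<m,\ f_{m'}=f_m}\chi_{m'}\,\rho\big(\dist(\zeta_m,\zeta_{m'})/R\big).
\end{equation}
Write $w_m=\phi_m^{-1}$. On each component $u_v$, including $v=0$, consider the equation
\begin{equation}\label{eq}
\big(du_v-Y_v(u_v)\big)^{0,1}=0,\qquad
Y_v=\sum_{m\text{ on }u_v}\chi_m\sum_R\nu_{f_m,R}(h_{m,R},w_m)\,d\Re w_m .
\end{equation}
The almost complex structure is $J_z$ at a point $z$ of the main component, for a given family $J_z\in\mathcal J$. On a sphere it is $J_{\zeta_v}$. A \emph{solution} is an ordered configuration of finite energy satisfying \eqref{eq}. The form $Y_v$ is smooth and has compact support in $\Sigma$. Hence solutions are smooth, and they have the usual behavior at punctures.

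We use \eqref{eq} in three problems. In each, a group $\Gamma$ acts by reparametrizing the main component.
\begin{itemize}
\item[(S)] \emph{Strips.} The pair $(L_0,L_1)$ is transversal and $J_z=J_t$. The group $\Gamma\cong\R$ consists of the dilations of $\HH$.
\item[(D)] \emph{Discs through a point.} The boundary lies on $L$, the structure $J$ is independent of $z$, and $u_0(\infty)$ is a given point $p\in L$. Here $\Gamma=G_\R$.
\item[(C)] \emph{Continuation strips.} We are given Hamiltonian isotopies $L_0^\lambda,L_1^\lambda$, transversal for $\lambda=0,1$, paths $J_t^\lambda$, and perturbations $\nu^0,\nu^1$. We are also given a function $\lambda(s)\in[0,1]$, equal to $0$ or $1$ near each end of $\R$. The boundary conditions and $J_z$ follow $\lambda(s)$. The perturbation at a mark $m$ is the value at $\zeta=\zeta_m$ of
\[
(1-\lambda)\nu^0+\lambda\nu^1+\nu'(\zeta).
\]
To $Y_0$ we add a term $Y_*=\nu_*(w_*)\,d\Re w_*$ on a fixed patch, where $\nu_*$ is $\mathcal V$-valued and vanishes for $|w_*|\geq1$. The group $\Gamma$ is trivial.
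\end{itemize}
We also use families of (D) and (C) with one parameter $\tau$, in which the equations at the endpoints are prescribed. The variable terms, such as $\nu'$ and $\nu_*$, range over spaces built like $\mathcal P$, and we denote their product by $\mathcal P$ again. The generators $e_i$ now have compact support in $\zeta\in\HH$ and in the open interval of $\tau$ as well. The number $R_i$ in \eqref{norm} is enlarged to bound $|s|$ and $\tau$ on that support.

We always choose $\A$ by Lemma \ref{detect}, so that all nonconstant holomorphic spheres of the problem have active marks. In (S) and (D) we require the same of nonconstant holomorphic main components. Any larger finite set also has these properties. A component with no active mark has $Y_v=0$, so we obtain the following fact.
\begin{equation}\label{active}
\parbox{0.85\textwidth}{\emph{Every nonconstant component of a solution has an active mark, except possibly the main component in} (C).}
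\end{equation}

\begin{lemma}\label{energy}
Put $\|\nu\|=\sum_{f,R}C_f\sup|\nu_{f,R}|$. There is an $\epsilon_0>0$, depending only on the compact set of almost complex structures in use, with the following property. If $\|\nu\|<\epsilon_0$, every component of a solution satisfies
\[
\|du_v\|^2_{L^2}\leq C\,\omega(u_v).
\]
For the main component in {\rm(C)}, a constant must be added on the right.
\end{lemma}

\begin{proof}
Lemma \ref{marks} (3) gives $\|Y_v(u_v)\|_{L^2}\leq\|\nu\|\,\|du_v\|_{L^2}$. Insert this into the identity $\frac12\|du\|_J^2=\omega(u)+\|\bar\partial_Ju\|_J^2$ and absorb the last term. In (C), the term $Y_*$ is bounded in $L^2$.
\end{proof}

From now on all perturbations are \emph{small}, meaning that $\|\nu\|<\epsilon_0$. This condition is open and convex.

\section{Compactness and Transversality}\label{sec:ct}

The \emph{index} $I(\bu)$ is the Fredholm index of the main component plus $2\sum c_1(u_v)$, summed over the spheres. In (D) the index of the main component includes the point constraint, so it is the Maslov index. A configuration in (S) or (D) is \emph{trivial} if it is constant and has no spheres.

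\begin{definition}
A configuration is \emph{admissible} if its total intersection number $\bu\cdot\D$ is zero, and each component not contained in $\D$ meets $\D$ only at its special points.
\end{definition}

\subsection{Limits in the Stable Map Topology}

We use Gromov--Floer compactness in its usual form \cite{Fl1,Oh1,MS,Fr}. Consider holomorphic discs or strips of bounded energy in a closed manifold, with Lagrangian boundary conditions and a $C^\infty$-convergent sequence of tame almost complex structures. A subsequence converges to a stable map, which may be broken in the case of strips. The components connect, no area is lost, and the total homotopy class is preserved. Domain dependent data and moving boundary conditions are allowed.

In our coordinates, each component is the limit of $u_j\circ\psi_j$ away from finitely many points. Here $\psi_j\in G$ for a sphere, and $\psi_j\in G_\R$ for a disc or a strip. For distinct components, $\psi_j^{-1}\psi_j'$ leaves every compact set.

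\begin{prop}\label{compact}
Let $u_j$ be solutions without spheres of one of the problems above, for a convergent sequence of parameters and perturbations. Suppose that they lie in $X\setminus\D$ and have index $I$ and bounded area. Then a subsequence converges to a possibly broken stable map. Group each strip or disc of the limit with the spheres descending from it, and collapse the constant spheres. The resulting configurations have the following properties.
\begin{enumerate}
\item Each is an admissible solution for some ordering, and their indices add up to $I$.
\item The marks of $u_j$ converge to marks of the limit.
\item A nontrivial disc configuration has positive even index, at least the minimal Maslov number.
\end{enumerate}
\end{prop}

In (1), a disc bubble solves (D) for the Lagrangian, almost complex structure and perturbation at the boundary point where it forms. A strip that breaks off solves (S) for the data at the corresponding end.

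\begin{proof}
\emph{Convergence.} By Lemmas \ref{energy} and \ref{marks} (3), the number of marks is bounded. Pass to a subsequence with exactly $N$ marks, and label them by the ordering. We may assume that each $f_m$ is independent of $j$ and that all weights and heights converge. Then, after passing to a further subsequence in (C), the coefficient $\xi_{m,j}(w)$ of $d\Re w_m$ in \eqref{eq} converges in $C^\infty$.

Put $Q=(\PP^1\times\PP^1)^N$ and define
\[
\varphi_j:\HH\to Q,\qquad \varphi_j(z)=\big(w_{m,j}(z),\overline{w_{m,j}(\bar z)}\big)_{m=1}^N .
\]
These holomorphic maps have bounded area and send $\R$ to the fixed Lagrangian $\{(w,\bar w)\}^N$. The inhomogeneous term of $u_j$ is the pullback of the smooth one-form $\widehat Y_j=\sum_m\xi_{m,j}(w_m)\,d\Re w_m$ on $Q$. Hence $(\varphi_j,u_j)$ is holomorphic in $Q\times X$ for
\[
\widehat J_j(q',x')=\big(iq',\,J(x'-\widehat Y_jq')+\widehat Y_j(iq')\big).
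\]
These structures converge in $C^\infty$, and they are tamed by $K\omega_Q+\omega$ for one large $K$. In (C), the term $Y_*$ is handled in the same way, using the domain as a further factor.

In (D), Gromov compactness now applies directly. For strips, it applies on every compact part of the strip, after any sequence of translations. Each patch has bounded length in the $s$-direction, because $\theta\leq\frac14$. Outside a bounded number of intervals of bounded length, $u_j$ thus solves the unperturbed Floer equation, and the usual analysis of breaking applies there. Projecting to $X$ gives the limit. Indices add because the homotopy class is preserved.

\emph{Marks.} Fix $m$. The area of $w_{m,j}$ over its patch is a positive constant, and no area is lost. So on some component, $w_{m,j}\circ\psi_j$ has a nonconstant limit. This limit is an affine map, which we call $\phi_m^{-1}$. On every other component the limit is constant, and the term indexed by $m$ disappears from the equation.

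On the distinguished component $u_v$, we have $u_j\circ\phi_{m,j}\to u_v\circ\phi_m$ almost everywhere. By \eqref{change}, $\Psi$ and $\delta$ converge. So does $\theta$, whose limit is zero if $u_v$ is a sphere. Hence $\phi_m$ is a mark of $u_v$, and its weight is the limit of the weights. In particular $u_v$ is nonconstant.

Distinct labels give distinct marks by Lemma \ref{marks} (1). Conversely, an active mark of a limit component is a nondegenerate solution of $\Psi=(0,1)$ satisfying strict inequalities. By \eqref{change}, it is the limit of marks of $u_j$. Thus the labels order all active marks of the limit. We extend this order arbitrarily to the remaining marks.

\emph{Heights.} Suppose that $m$ lands in a configuration whose main component has rescalings $\psi_j\in G_\R$. Then $\psi_j^{-1}(\zeta_{m,j})\to\zeta_m$, and $\psi_j$ is a hyperbolic isometry. If $m'$ lands in the same configuration, the distance between the two locations therefore converges to $\dist(\zeta_m,\zeta_{m'})$. If $m'$ lands in another configuration, the distance tends to infinity, because $G_\R$ acts properly on $\HH$. For each $R$, the limit of $h_{m,R}$ is therefore the height computed within the configuration of $m$. The sum over $R$ converges uniformly, so each configuration solves \eqref{eq}.

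\emph{The divisor.} Cut the domain of $u_j$ along the arcs that shrink to boundary nodes and breaking points. Their images are short and lie near the Lagrangians, so they can be capped off in $X\setminus\D$. The total class of each configuration is thus represented by a strip or a disc in $X\setminus\D$. In particular, $\bu\cdot\D=0$.

Near an interior point of $u_v$ that is not special, $u_j\circ\psi_j$ converges uniformly. Suppose that $u_v$ meets $\D$ at such a point and is not contained in $\D$. Lemma \ref{positive} gives a positive local intersection number, so $u_j$ meets $\D$ for large $j$. This is a contradiction, and admissibility follows.

Finally, a nontrivial disc configuration has positive area by Lemma \ref{energy}, and its class comes from $\pi_2(X\setminus\D,L)$. Monotonicity and orientability give (3).
\end{proof}

\subsection{Transversality}

Fix an admissible solution $\bu$. Call a sphere \emph{inner} if it lies in $\D$, and call all other components \emph{outer}. The \emph{type} of $\bu$ records the tree with its junctions, the inner spheres, the homotopy classes of the components, and the intersection multiplicities of the outer components at their special points. There are countably many types.

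Let $\mathcal B$ be the Hilbert manifold whose points consist of the positions of the junctions and a $W^{l,2}$ map for each component, with $l$ large. Inner spheres take values in $\D$. The main component satisfies its boundary and asymptotic conditions, including $u_0(\infty)=p$ in (D). No conditions are imposed at the junctions.

By Lemma \ref{marks} (2), the ordered marks of $\bu$ continue to a neighborhood of $\bu$ in $\mathcal B$. The left side of \eqref{eq} then defines a smooth section $\mathcal F$ near $(\bu,\nu)$ in $\mathcal B\times\mathcal P$. We call it the \emph{branch} of the given ordering.

At each special point, restrict the component to the horizontal line through that point, using the coordinate $1/z$ at $\infty$. Let $\mathrm{ev}$ record the jets of these restrictions, up to a fixed order exceeding all the multiplicities. For inner spheres the jets are taken in $\D$. We omit the jets of the main component if it is constant and the problem is (S) or (D). The map $\mathrm{ev}$ has any desired finite number of derivatives when $l$ is large enough.

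\begin{lemma}\label{onto}
The linearization of $(\mathcal F,\mathrm{ev})$ at $(\bu,\nu)$ is surjective.
\end{lemma}

\begin{proof}
We keep the junctions fixed. Let $D_v$ be the linearization of \eqref{eq} on $u_v$ with $Y_v$ held fixed. It is a real linear Cauchy--Riemann operator. The linearization of $\mathcal F$ in the maps differs from $\bigoplus D_v$ by an operator of finite rank. So the range in question is closed and has finite codimension. Let $(\eta_v,\eta'_v)_v$ annihilate it, where $\eta_v$ is a distribution and $\eta'_v$ is a linear functional on the jets of $u_v$.

\emph{Step 1.} Take $R$ larger than all distances between locations. If $m<m'$ are active and $f_m=f_{m'}$, then \eqref{height} gives
\[
h_{m',R}\geq h_{m,R}+\chi_m>h_{m,R}.
\]
Given an active mark $m$ on $u_v$, we can therefore vary $\nu_{f_m,R}$ near the height $h_{m,R}$ without affecting the term of any other mark. By density of the $e_i$, the distribution $\eta_v$ annihilates every section
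\begin{equation}\label{forms}
\big(\xi(w_m)(u_v)\,d\Re w_m\big)^{0,1},
\end{equation}
where $\xi:\C\to\mathcal V$ is smooth and vanishes for $|w|\geq1$. In (C), varying $\nu_*$ gives the same conclusion on the fixed patch.

\emph{Step 2.} The finite rank terms come from varying the maps $\phi_m$, the weights, the heights and the locations. An inactive mark contributes nothing, since the nonnegative function $\chi_m$ vanishes to second order at its zeros. An active mark contributes the $(0,1)$-part of a smooth $\mathcal V$-valued one-form supported in its closed patch. As $J$ preserves $\mathcal V$, this contribution has the form \eqref{forms}. Hence $\eta_v$ annihilates the finite rank terms, and
\begin{equation}\label{dual}
\eta_v(D_v\xi)+\eta'_v(\xi)=0
\end{equation}
for every variation $\xi$ of $u_v$.

\emph{Step 3.} For a constant main component in (S) or (D), there is no $\eta'_0$, and $D_0$ is invertible. Thus $\eta_0=0$. By \eqref{active}, every other component has a patch to which Step 1 applies. If the component is inner, the sections \eqref{forms} include all sections with compact support in that patch. If it is outer, they include all sections with compact support in the complement of $u_v^{-1}(\D)$ in the patch. In both cases, $\eta_v$ vanishes on a nonempty open set.

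In this proof, count the constrained point $\infty$ of (D) among the special points. By \eqref{dual} and elliptic regularity, $\eta_v$ is a smooth solution of the adjoint equation away from the special points, up to the boundary. Unique continuation shows that it is supported at the special points. It therefore depends only on finite jets at these points.

\emph{Step 4.} Near a special point, write $D_v=\partial_s+J\partial_t+A$, with the horizontal line given by $t=0$. Prescribe $\xi$ along this line and prescribe a smooth section $\sigma$. The equation $D_v\xi=\sigma$ determines the $t$-derivatives of $\xi$ along the line recursively. So there is a section $\xi$, supported near the point, which has the prescribed horizontal jet and for which $D_v\xi-\sigma$ vanishes there to any given finite order. At the constrained point in (D), we take $\xi=0$ along the boundary.

Use these sections in \eqref{dual}. Taking $\sigma=0$ and arbitrary horizontal jets gives $\eta'_v=0$. Taking arbitrary $\sigma$ then gives $\eta_v=0$.
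\end{proof}

\subsection{The Dimension Count}

\begin{prop}\label{count}
For a residual set of small perturbations, every nontrivial admissible solution $\bu$ has the following properties.
\begin{enumerate}
\item $I(\bu)\geq\dim\Gamma$. If $\bu$ has no spheres, its branch is transversal to zero at $\bu$.
\item If $\bu$ has a sphere, then $I(\bu)\geq\dim\Gamma+2$.
\end{enumerate}
The same holds for a generic one-parameter family with prescribed ends, at interior values of the parameter. In that case $I$ is replaced by $I+1$, and the parameter is included among the variables.
\end{prop}

We call such data \emph{regular}.

\begin{proof}
Fix a type. Let $V$ be the number of spheres, $V_{\rm in}$ the number of inner spheres, $V_\D$ the number of spheres with $u_v(\infty)\in\D$, and $P$ the number of junctions. For an inner sphere, $c_1(T\D)(u_v)=c_1(u_v)-u_v\cdot\D$. The index of $\mathcal F$ on $\mathcal B$ is therefore
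\begin{equation}\label{index}
I+2nV+2P-2V_{\rm in}-2\sum_{v\text{ inner}}u_v\cdot\D .
\end{equation}

Consider a junction at which $e$ spheres are attached. If it maps to $X\setminus\D$, matching imposes $2ne$ conditions. Suppose that it maps to $\D$. On each outer component meeting there with multiplicity $k$, we require the first $k$ Taylor coefficients of the normal coordinate along the horizontal line to vanish. These are $2k$ real conditions, and they hold by Lemma \ref{positive}. Matching inside $\D$ imposes a further $(2n-2)e$ conditions.

All these conditions are independent on the target of $\mathrm{ev}$. This remains true when the jets of a constant main component are omitted, since the values of the attached spheres are free. By admissibility, the multiplicities on an outer component add up to $u_v\cdot\D$. The total number of conditions is thus
\begin{equation}\label{conditions}
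2nV-2V_\D+2\sum_{v\text{ outer}}u_v\cdot\D .
\end{equation}

By Lemma \ref{onto}, the zeros of $\mathcal F$ satisfying these conditions form a Banach manifold near $(\bu,\nu)$. Its projection to $\mathcal P$ is Fredholm, with index \eqref{index} minus \eqref{conditions}. Since $\bu\cdot\D=0$, this index is
\[
I+2P+2V_\D-2V_{\rm in}.
\]
The solutions of a given type with $N$ ordered marks form a subset of the separable metrizable space $\mathcal B\times\mathcal P\times(\A\times G)^N$. Hence countably many such local manifolds cover all solutions. By the Sard--Smale theorem, a residual set of $\nu$ consists of regular values of all the projections.

For such a $\nu$, the local solution space has the dimension just computed. It contains a neighborhood of $\bu$ in its orbit under the reparametrization group $\Gamma\times G^V$. This orbit has dimension $\dim\Gamma+4V$. Indeed, the spheres are nonconstant, and either the main component is nonconstant, or it carries a junction, or $\Gamma$ is trivial. Therefore
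\begin{equation}\label{final}
I-\dim\Gamma\geq2(V-P)+2(V-V_\D)+2V_{\rm in}.
\end{equation}
The three terms on the right are nonnegative, which proves (1).

Suppose that $V>0$. If $V_{\rm in}>0$, the last term is at least $2$. If $V_{\rm in}=0$, all intersections with $\D$ are positive and their sum is zero, so there are none. Then $V_\D=0$, and the middle term is at least $2$. This proves (2). A parameter adds one to \eqref{index} and changes nothing else.
\end{proof}

\section{Floer Homology}\label{sec:floer}

\subsection{Weighted Counts and Gluing}

Fix regular data. Let $\mathcal M$ be the space of nontrivial maps into $X\setminus\D$ that solve \eqref{eq} for some ordering, modulo $\Gamma$. Near a map $u$ with $N$ marks, $\mathcal M$ is the union of the zero sets of $N!$ branches, one for each ordering. Each is a manifold of dimension $I-\dim\Gamma$, or one more in a family. We give each the coefficient $1/N!$.

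The linearization of a branch is a Cauchy--Riemann operator plus a finite rank term. Scaling that term to zero identifies its determinant line with the usual one. The spin structures and the usual choices at intersection points therefore orient all branches coherently \cite[Chapter 8]{FOOO}.

Let $u'$ be a nearby map with $N'\leq N$ marks. The other $N-N'$ continuations have weight zero on a neighborhood of $u'$. So each branch of $u'$ agrees near $u'$ with $N!/N'!$ branches of $u$, counted according to the induced ordering. The local weighted sums of oriented manifolds thus agree on overlaps.

In dimension zero, a compact part of $\mathcal M$ is finite and has the count
\[
\sum_u\frac1{N(u)!}\sum_{\text{orderings for which }u\text{ is a solution}}\pm1\ \in\Q .
\]
In dimension one, suppose that a union of components of $\mathcal M$ is compact apart from finitely many ends. Then the weighted, signed number of its ends and boundary points is zero. This is Stokes' formula, applied branch by branch with a partition of unity. It is the standard property of weighted branched one-manifolds \cite[Section 5]{Sal}, \cite{CMS}.

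We recall the classical gluing theorem \cite{Fl1,Oh1,FOOO}; see also \cite{Sch}, and \cite{Sh} for discs of Maslov index two. Take two regular rigid strips with a common end. Alternatively, take the constant strip at $p$ and attach a regular rigid disc through $p$. Exactly one end of the corresponding one-dimensional moduli space converges to this pair. Its sign is the product of the signs of the pieces, with the convention that discs on $L_0$ and on $L_1$ contribute oppositely. The theorem also holds for continuation strips and their families.

Its proof forms preglued maps $u_\ell$ with neck length $\ell$, and establishes three estimates:
\begin{enumerate}
\item[(i)] the error of $u_\ell$ tends to zero;
\item[(ii)] splicing right inverses of the pieces gives a uniformly bounded approximate right inverse;
\item[(iii)] the linearization is uniformly Lipschitz near $u_\ell$.
\end{enumerate}
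Newton's method then produces the end. Decay estimates on the neck show that all nearby solutions belong to it.

\begin{lemma}\label{glue}
For such a pair of solutions of \eqref{eq}, the weighted number of ends converging to it is the product of the weighted counts of its pieces, with the classical sign.
\end{lemma}

\begin{proof}
Let the pieces have $N'$ and $N''$ marks. Choose compact sets $K'$ and $K''$ in their domains which contain neighborhoods of the patches. For large $\ell$, regard them as subsets of the glued domain.

Any sequence of patches that escapes to infinity in the coordinates of both pieces sees an almost everywhere constant limit of $u_\ell$, along a subsequence. The proof of Lemma \ref{marks} (2) therefore applies on a $C^0$-neighborhood of $u_\ell$ whose size is independent of $\ell$. On this neighborhood, all marks are continuations of the $N'+N''$ given ones.

Fix an ordering of these marks. The inhomogeneous term of its branch is
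\[
\mathcal N'(u|_{K'})+\mathcal N''(u|_{K''})+\mathcal R_\ell(u).
\]
Here $\mathcal N'$ is the term of the first piece with the induced ordering. It is supported in $K'$, is independent of $\ell$, and is smooth for the $C^0$ norm on its argument and its value. The same holds for $\mathcal N''$.

The remainder $\mathcal R_\ell$ is supported in $K'\cup K''$. It comes from the summands with $2R\geq\dist(K',K'')$ and, in (C), from the tails of the terms depending on $\zeta$ or $\tau$. By \eqref{norm}, it tends to zero with its first two derivatives in $u$, faster than any exponential in $\ell$. For a disc attached to a constant strip there is no remainder, by $G_\R$-invariance.

Pregluing and splicing change nothing on $K'$ and $K''$. If both pieces solve their equations for the induced orderings, then $\mathcal N'$ and $\mathcal N''$ add no error to (i) and (ii), and they satisfy (iii). The remainder contributes $o(1)$ to all three. The equation on the neck is unperturbed, so the decay estimates there are unchanged. This branch thus has exactly one end, with the classical sign. If one of the pieces is not a solution for its induced ordering, passing to the limit shows that the branch has no such end.

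Each pair of orderings is induced by $(N'+N'')!/(N'!\,N''!)$ orderings of the union. Multiplying by $1/(N'+N'')!$ gives $1/(N'!\,N''!)$, as required.
\end{proof}

\subsection{The Floer Complex}\label{sec:complex}

Two observations allow us to compare choices. First, we may enlarge $\A$ and extend $\nu$ by zero. Heights involve only marks with the same $f$, so this merely repeats each branch equally often. It preserves smallness, regularity and all counts. Second, smallness is convex, and regular perturbations exist arbitrarily close to zero.

For regular data in (D), let $W(L)\in\Lambda$ be the count of solutions of index $2$, multiplied by $T^{2c}$.

\begin{lemma}\label{potential}
The element $W(L)$ is well defined, independent of all choices, and invariant under Hamiltonian isotopy. It vanishes if the minimal Maslov number exceeds $2$.
\end{lemma}

\begin{proof}
Discs of index $2$ have area $2c$. By Proposition \ref{compact} (3), a limit of such discs has exactly one nontrivial configuration, which has index $2$ and passes through $p$. By Proposition \ref{count}, a sphere would require index at least $4$, or at least $3$ in a generic family. So the moduli space is compact, and the same is true in a generic one-parameter family.

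This gives invariance along any path of data $(J,p,\nu)$ that is small throughout, after enlarging $\A$ to serve the whole path. To compare two arbitrary choices, first keep each $J$ fixed and move its perturbation close to zero. Then join the two almost complex structures and the two points.

A Hamiltonian diffeomorphism is the identity near $\D$. It transports $J$, $\A$, $p$ and a sufficiently small $\nu$, and it preserves the count. The last assertion follows from the definition.
\end{proof}

Now let $L_0$ and $L_1$ be transversal. Choose $J_t$, $\A$ and $\nu$ which are regular for (S), and also for the finitely many problems (D) given by $(L_i,J_i,p)$ with $p\in L_0\cap L_1$. Let $CF(L_1,L_0)$ be the $\Lambda$-vector space with basis $L_0\cap L_1$. Define
\[
\partial p=\sum_{q,E}n(p,q;E)\,T^E\,q,
\]
where $n(p,q;E)\in\Q$ is the count of solutions in $X\setminus\D$ from $p$ to $q$ with index $1$ and area $E$.

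\begin{prop}\label{square}
The operator $\partial$ is well defined, and $\partial^2=\pm(W(L_0)-W(L_1))\,\mathrm{id}$.
\end{prop}

\begin{proof}
Apply Proposition \ref{compact} to a sequence of bounded area. By Proposition \ref{count}, a nontrivial strip configuration in the limit has index at least $1$, and at least $3$ if it has a sphere. A nontrivial disc configuration has index at least $2$. Trivial configurations have index $0$.

In index $1$, the limit is therefore a single strip without bubbles, and it lies in $X\setminus\D$ by admissibility. There are thus finitely many solutions below each area bound, and $\partial$ is defined.

In index $2$, there are two possible degenerations. The first is a pair of strips of index $1$. The second is the constant strip at $p=q$ with one disc configuration of index $2$ through $p$. That configuration has no spheres, by Proposition \ref{count} for (D). All these pieces are regular and lie in $X\setminus\D$, and so do the strips glued from them. Counting the ends by Lemma \ref{glue} gives the formula.
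\end{proof}

Whenever $W(L_0)=W(L_1)$, we define $HF(L_1,L_0;X\setminus\D)$ to be the homology of $\partial$.

\subsection{Invariance}

\begin{prop}\label{invariance}
Up to isomorphism, this homology is independent of $(J_t,\A,\nu)$ and is unchanged by Hamiltonian isotopies of $L_0$ and $L_1$ with transversal endpoints.
\end{prop}

\begin{proof}
Join two sets of data by a path $(L_0^\lambda,L_1^\lambda,J_t^\lambda)$, and enlarge $\A$ to serve the whole path. Assume first that $\nu^0$ and $\nu^1$ are small for this path. Choose regular data for (C), with $\lambda(s)$ running from $0$ to $1$ and with $\nu'$ close to zero.

Let $H_0^\lambda,H_1^\lambda$ generate the isotopies. As usual, define the energy $E(u)$ by adding to $\omega(u)$ the boundary integrals of $H_i^\lambda(u)\,d\lambda$, with the signs that make it invariant under homotopy. It is additive under gluing, and $E(u)-\omega(u)$ is bounded. By Lemma \ref{energy}, $E$ is bounded below, and an upper bound on $E$ allows us to apply Proposition \ref{compact}.

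A continuation configuration has index at least $0$, and at least $2$ if it has a sphere. Combining this with the bounds in the proof of Proposition \ref{square}, we see that the solutions of index $0$ are finite in number below each energy bound. Counting them with the factors $T^{E(u)}$ defines a $\Lambda$-linear map $\Phi$. In index $1$, the only degeneration is the breaking off of one strip of index $1$. By Lemma \ref{glue}, $\Phi$ is a chain map. The reversed path gives a chain map $\Phi'$.

Consider a family of problems (C) with parameter $\tau\in[0,\infty)$. At $\tau=0$, take the translation invariant equation for $\lambda=0$, with $\nu'=0$ and $Y_*=0$. For large $\tau$, concatenate the data defining $\Phi$ and $\Phi'$ at distance $\tau$, including their two fixed patches. Interpolate between these using values of $\lambda$ in $[0,1]$, and add a small generic element of the space $\mathcal P$ for families. The proof of Proposition \ref{compact} applies also when $\tau\to\infty$. The limit then contains two continuation configurations, one for each of the two given problems.

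For $0<\tau<\infty$, a continuation configuration has index at least $-1$, and at least $1$ if it has a sphere. A disc bubble adds at least $2$. At $\tau=0$ and $\tau=\infty$, all indices are nonnegative, and spheres require index at least $2$. So neither spheres nor discs occur in total index $-1$ or $0$.

The solutions of index $-1$ therefore define a $\Lambda$-linear map. In index $0$, the boundary at $\tau=0$ consists of the constant strips. The ends at $\tau=\infty$ give $\Phi'\Phi$. The remaining ends consist of a solution of index $-1$ and a strip of index $1$. By Lemma \ref{glue}, $\Phi'\Phi$ is chain homotopic to the identity. The same argument applies to $\Phi\Phi'$.

It remains to remove the assumption on $\nu^0$ and $\nu^1$. For a constant path of Lagrangians and almost complex structures, it holds automatically. We first use this case to replace each $\nu^i$ by a regular perturbation close to zero, and then apply the argument to the given path.
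\end{proof}

For a pair that is not transversal, we define Floer homology after a Hamiltonian isotopy which makes it transversal. By Lemma \ref{potential} and Proposition \ref{invariance}, the result is well defined up to isomorphism.

\subsection{The Spectral Sequence}\label{sec:spectral}

Let $U$ be a Weinstein neighborhood of $L$ whose closure is disjoint from $\D$. Fix a Morse function $\mathfrak h$ on $L$ and a Morse--Smale metric, and write $|p|$ for the Morse index. Let $L'\subset U$ be the graph of $\epsilon\,d\mathfrak h$, with the orientation and spin structure of $L$. We use the following result of Floer \cite{Fl2} and Oh \cite{Oh2}; for orientations see \cite[Chapter 8]{FOOO} and \cite{Sch}.

\begin{theorem}\label{thin}
There is $\hbar>0$ such that, for every sufficiently small $\epsilon>0$, there is a path $J_t$ of compatible almost complex structures, equal to a given one outside $U$, with these properties. No nonconstant holomorphic sphere, and no nonconstant holomorphic disc on $L$ or $L'$, has area less than $\hbar$. The holomorphic strips for $(L,L')$ of area less than $\hbar$ lie in $U$, are regular, and correspond bijectively to the gradient lines of $\mathfrak h$. The signed count of the rigid ones is the Morse differential.
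\end{theorem}

We may thus take $J_t\in\mathcal J$. We choose conventions so that $\mathfrak h$ decreases along these strips, and take $\epsilon$ with $\epsilon(\max\mathfrak h-\min\mathfrak h)<\min(c,\hbar/2)$. Then we choose $\A$ for these data.

\begin{lemma}\label{morse}
If $\nu$ is regular and sufficiently close to zero in $\mathcal P$, the count of solutions of index $1$ and area at most $\hbar/2$ is the Morse differential.
\end{lemma}

\begin{proof}
Let $\nu_j\to0$. By Proposition \ref{compact}, a sequence of such solutions subconverges to a broken holomorphic strip. There are no bubbles, by the area bound. The pieces are regular by Theorem \ref{thin} and have total index $1$, so the limit is unbroken. Thus, for $\nu$ close to zero, all solutions in question lie near the finitely many rigid strips of Theorem \ref{thin}.

Suppose that one of these strips has $N$ marks. By the implicit function theorem, each of its $N!$ branches has exactly one nearby solution modulo translation, with the same sign and area. Their coefficients add up to $1$.
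\end{proof}

Let $u$ be a strip from $p$ to $q$ in $X\setminus\D$. Pushing its boundary from $L'$ to $L$ along the cotangent fibers gives a class $\alpha\in\pi_2(X\setminus\D,L)$, and
\[
\omega(u)=c\mu(\alpha)+\epsilon\big(\mathfrak h(p)-\mathfrak h(q)\big),\qquad I(u)=\mu(\alpha)+|p|-|q| .
\]
The number $\mu(\alpha)$ is even. For a solution it is nonnegative, since the area is nonnegative. If it is zero, the area is less than $\hbar/2$. Put $\mathsf t=T^c$ and use the basis $T^{-\epsilon\mathfrak h(p)}p$. Then
\[
\partial=\partial_0+\mathsf t^2\partial_2+\mathsf t^4\partial_4+\cdots,
\]
where $\partial_k$ has rational coefficients and raises the Morse index by $k-1$. In particular, the sum is finite. By Lemma \ref{morse}, $\partial_0$ is the Morse differential.

Thus $\partial$ is defined on the Morse complex tensored with $\Q[\mathsf t,\mathsf t^{-1}]$, and it has degree $-1$ if $\deg\mathsf t=-1$. The filtration by powers of $\mathsf t$ is finite in each degree, so its spectral sequence converges. There is no term linear in $\mathsf t$, and hence
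\[
E^2=E^1=H_*(L;\Q)\otimes\Q[\mathsf t,\mathsf t^{-1}].
\]
Every page, and the homology of the complex, is a graded free module over $\Q[\mathsf t,\mathsf t^{-1}]$. Extension of scalars by $\mathsf t\mapsto T^c$ is exact. It turns $E^2$ into $H_*(L;\Lambda)$ and the limit into $HF(L,L;X\setminus\D)$. This is the spectral sequence of Theorem \ref{main}, in the same form as Oh's \cite{Oh2}.

\subsection{Proof of Theorem \ref{main}}\label{sec:end}

Suppose first that $L_0$ and $L_1$ are connected. By Lemma \ref{potential}, both $W(L_i)$ vanish in case (a), and they are equal in case (b). Proposition \ref{square} therefore defines the Floer homology. Property (1) is Proposition \ref{invariance}. Property (2) holds because the complex has the basis $L_0\cap L_1$. Property (3) was proved in Subsection \ref{sec:spectral}.

In general, take the direct sum of the groups just defined over all pairs consisting of a component of $L_0$ and a component of $L_1$ with the same value of $W$. In case (a) this includes every pair. Properties (1) and (2) pass to the sum. If $L_0=L_1$, distinct components are disjoint and contribute zero, so the sum of the spectral sequences of the components gives (3). \qed

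\end{document}
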